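\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Slowly decaying steplike potentials]{Inverse scattering theory for Schr\"odinger operators with slowly decaying steplike potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

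\keywords{Schr\"odinger operator, inverse scattering, steplike potential, slow decay}
\subjclass[2020]{Primary 34L25, 81U40; Secondary 34A55, 34L40}

\begin{abstract}
We characterize the scattering data of one-dimensional Schr\"odinger operators for classes of steplike potentials without a finite first moment. The first class consists of the potentials having all moments of order less than one, and contains inverse square tails of any strength. The second is a scale of symbol classes which contains every integrable power tail $|x|^{-\alpha}$, $\alpha>1$. Infinitely many eigenvalues are allowed, and the data need not have limits at the thresholds.
\end{abstract}

\maketitle

\section{Introduction}

The classical inverse scattering theory for the equation
\begin{equation}\label{Sp}
-f''(x)+q(x)f(x)=\la f(x),\qquad x\in\R,
\end{equation}
requires at least a finite first moment of the potential. For decaying potentials it is due to Faddeev \cite{Fa}, Marchenko \cite{M}, and Deift and Trubowitz \cite{DT}. For steplike potentials, which approach constants $c_\pm$ as $x\to\pm\infty$, the Marchenko equation was derived by Buslaev and Fomin \cite{BF}, and the data were characterized by Cohen and Kappeler \cite{CK} under a second moment condition. Egorova, Gladka, Lange, and Teschl \cite{EGLT} then found necessary and sufficient conditions for $m\ge1$ moments and $n\ge0$ derivatives.

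Below the first moment, Jost solutions still exist as long as $q-c_\pm$ is integrable. However, they are in general singular at the thresholds $c_\pm$ (see \cite{Ya}), there may be infinitely many eigenvalues, and the transformation operators need not have integrable kernels. Already for $x^{-2}$ tails the classical data do not determine the potential \cite{ADM}. Several parts of this range have been studied. Kappeler \cite{Ka} solved inverse problems for data with slow decay, and Novikov \cite{No} recovered integrable potentials up to smooth functions. The data of certain Miura potentials and of reflectionless integrable potentials are described in \cite{HMP} and \cite{HMM}. Grudsky and Rybkin allow very general behavior at one end when the first moment is finite at the other \cite{GR1}, and treat certain Wigner--von Neumann tails \cite{GR2}. Inverse scattering transforms for the Korteweg--de Vries equation were recently constructed for $L^1\cap L^2$ potentials supported on a half-axis \cite{Ry} and, without Jost solutions, for $L^2$ potentials \cite{L2}. We are not aware of a characterization of steplike scattering data for a class containing the tails $\pm|x|^{-\alpha}$ with $1<\alpha\le2$. The purpose of this paper is to give one.

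Throughout, $q$ is real, $q_\pm=q-c_\pm$, and $c_-<c_+$. The case $c_->c_+$ follows by reflection. Our method needs $c_-\ne c_+$.

\begin{definition}
Let $n\ge0$ be an integer and $m\ge0$ a real number. We write $f\in\cL^n_m(\R_\pm)$ if $f\in W^{n,1}_{\rm loc}(\R)$ and $(1+|x|)^mf^{(j)}\in L^1(\R_\pm)$ for $0\le j\le n$. We write $q\in\cL^n_m$ if $q_\pm\in\cL^n_m(\R_\pm)$, and put $\cL^n_{\beta-}=\bigcap_{m<\beta}\cL^n_m$.
\end{definition}

\begin{definition}
Let $\frac12<\beta\le1$. We write $q\in\cP^n_\beta$ if $q\in W^{n,1}_{\rm loc}(\R)$ and, for all $j\ge0$ and $b<\beta$, the function $q$ is of class $C^j$ for large $|x|$ and
\[
q_\pm^{(j)}(x)=O\big(|x|^{-b(j+2)}\big),\qquad x\to\pm\infty.
\]
\end{definition}

The class $\cL^n_{1-}$ contains all the classes $\cL^n_m$, $m\ge1$, of \cite{EGLT}, and $\cL^0_{1-}$ contains every locally integrable $q$ with $q_\pm=O(x^{-2})$. The tails $C|x|^{-\alpha}$ belong to $\cP^n_\beta$ for $\beta\le\alpha/2$. Thus the classes $\cP^n_\beta$ reach every power for which Jost solutions exist.

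Our main result, Theorem~\ref{main}, gives necessary and sufficient conditions on the scattering data for $\cL^n_{1-}$ and for every $\cP^n_\beta$. Compared with \cite{EGLT}, the threshold asymptotics are replaced by growth bounds. The decay of the Marchenko kernel is measured after removing, at distance $X$, the momenta below $X^{-b}$. The data also include a norming constant at $c_-$. For a single class $\cL^0_m$ with $m<1$ we obtain necessary conditions and sufficient conditions, but they do not coincide (Section~\ref{secadd}).

The inverse problem is solved in two steps. We first construct the potential from a Riemann--Hilbert problem on a circle separating the two thresholds. Enclosing spectral singularities by a circle is an idea of Zhou \cite{Zh}. We then compare the potential on $[X,2X]$ with the solution of a Marchenko equation from which the small momenta have been removed. For $\cP^n_\beta$ this leads to an approximate version of the a priori bounds for reflectionless potentials in \cite{M91}.

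We use the following notation. Put $k_\pm=\sqrt{\la-c_\pm}$ with $\im k_\pm\ge0$, and $W(f,g)=fg'-f'g$. Values on a cut are taken on its upper side unless stated otherwise. A function is \emph{symmetric} if $f(\ol\la)=\ol{f(\la)}$. It is \emph{locally $H^2$} on an interval if it is of Hardy class $H^2$ in a half-disc around each point. A quantity is \emph{negligible} if it is $O(X^{-M})$ for every $M$ as $X\to\infty$. Primes denote $x$-derivatives.

\section{The direct scattering problem}

\subsection{The scattering data of an integrable potential}

Let $q\in\cL^0_0$. For $k_\pm\ne0$ the Volterra iteration gives the Jost solutions $\phi_\pm(\la,x)\sim\E^{\pm\I k_\pm x}$, $x\to\pm\infty$. Put $W=W(\phi_-,\phi_+)$ and $T_\pm=2\I k_\pm/W$, and define $R_\pm$ by
\begin{equation}\label{rel}
T_\pm\phi_\mp=\ol{\phi_\pm}+R_\pm\phi_\pm,\qquad k_\pm\in\R,\quad\la\ne c_-,c_+ .
\end{equation}
Let $\la_j$ be the eigenvalues below $c_-$ and $\gamma_j^\pm=\|\phi_\pm(\la_j,\cdot)\|_{L^2(\R)}^{-2}$. Put $\gamma_0=\|\phi_+(c_-,\cdot)\|_{L^2(\R)}^{-2}$, which is zero unless $c_-$ is an eigenvalue. The scattering data are
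\begin{equation}\label{data}
\cS=\{R_\pm,\ T_\pm;\ \la_j<c_-,\ \gamma^\pm_j>0\ (j\ge1);\ \gamma_0\ge0\}.
\end{equation}
With them we associate the measures
\[
\rho_-=\sum_{j\ge1}\gamma_j^-\delta_{\la_j},\qquad
\rho_+=\sum_{j\ge1}\gamma_j^+\delta_{\la_j}+\gamma_0\delta_{c_-}+\frac{k_-}{\pi|W|^2}\mathbf 1_{(c_-,c_+)}\,d\la,
\]
and the Cauchy transforms $\cC^c_\pm(\la)=\int_{t<c}(t-\la)^{-1}d\rho_\pm(t)$ for $c<c_\pm$.

\begin{definition}\label{real}
A real $q\in L^1_{\rm loc}(\R)$ \emph{realizes} a set \eqref{data} if \eqref{Sp} has symmetric solutions $\phi_\pm$, holomorphic in $\C\setminus[c_\pm,\infty)$, with $W(\phi_-,\phi_+)=W=2\I k_\pm/T_\pm$ and with the following properties.
\begin{enumerate}[\rm(R1)]
\item For $c<c_\pm$, the function $\phi_\mp/W+\phi_\pm\cC_\pm^c$ is holomorphic across $(-\infty,c)$.
\item $\phi_-$ and $\phi_+/W$ are locally $H^2$ on $(c_-,\infty)$, and $T_-\phi_+=\ol{\phi_-}+R_-\phi_-$ almost everywhere there.
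\item As $\la\to\infty$, both $\E^{\mp\I k_\pm x}\phi_\pm$ and $\E^{\mp\I k_\pm x}\phi_\pm'/(\pm\I k_\pm)$ tend to $1$, locally uniformly in $x$.
\item $\pm\im(\phi_\pm'\ol{\phi_\pm})>0$ for $\im\la>0$.
\end{enumerate}
\end{definition}

Since (R1) and (R2) hold for all $x$, they also hold for the $x$-derivatives.

\begin{lemma}\label{lemdir}
Every $q\in\cL^0_0$ realizes its scattering data, and these have the following properties.
\begin{enumerate}[\bf I.]
\item
\begin{enumerate}[\bf(a)]
\item $R_\pm$ is symmetric and continuous for $k_\pm\in\R$, $\la\ne c_-,c_+$.
\item $R_-=-\ol W/W$ on $(c_-,c_+)$.
\item $1-|R_\pm|^2=4k_+k_-/|W|^2$ and $R_-=\ol{R_+}\,\ol W/W$ on $(c_+,\infty)$.
\item $T_\pm=1+O(|\la|^{-1/2})$ as $\la\to\infty$ in the cut plane, and $R_\pm=O(\la^{-1/2})$.
\end{enumerate}
\item The function $W=2\I k_+/T_+=2\I k_-/T_-$ is symmetric and holomorphic in $\C\setminus[c_-,\infty)$. It has continuous nonzero boundary values except possibly at $c_\pm$. Its zeros are the $\la_j$, and $\big(\frac{dW}{d\la}(\la_j)\big)^{-2}=\gamma_j^+\gamma_j^-$. Moreover, $\rho_+((-\infty,c))<\infty$ for $c<c_+$.
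\end{enumerate}
\end{lemma}

\begin{proof}
Property {\bf I}, the statements about $W$, (R3), and (R4) are classical \cite[Sect.~2]{EGLT}, \cite[Chap.~9]{T}. They do not concern the thresholds, and their proofs use only the integrability of $q_\pm$. By {\bf I~(b)}, the relation in (R2) is equivalent on $(c_-,c_+)$ to
\begin{equation}\label{band}
\im(\phi_-/W)=-k_-\phi_+/|W|^2 .
\end{equation}
The diagonal Green function $-\phi_-\phi_+/W$ is a Herglotz function. Its atoms are the squares of the normalized eigenfunctions, and it is continuous up to $(c_-,c_+)$. By \eqref{band}, its measure on $(-\infty,c_\pm)$ is therefore $\phi_\pm(t,x)^2d\rho_\pm(t)$. This gives (R1) and the finiteness of $\rho_+$.

Property (R2) needs proof only at $c_+$. Put $m_\pm=\phi'_\pm/\phi_\pm$. Near $c_+$ in $\C^+$, the functions $\phi_-^{\pm1}$ and $m_-$ are bounded, $\im m_-\le-\varepsilon<0$, and $\im m_+>0$. Hence $\phi_+/W=\phi_-^{-1}(m_+-m_-)^{-1}$ is bounded.
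\end{proof}

To treat both ends at once we use a \emph{one-sided notation}. For the right end put $k=k_+$, $\phi=\phi_+$, $\psi=T_+\phi_-$, $R=R_+$. Write $q$ and $\la=k^2$ for $q-c_+$ and $\la-c_+$, and let $\rho$ be $\rho_+$ in the variable $\kappa=\sqrt{c_+-t}$. For the left end interchange the signs and replace $x$ by $-x$. Put
\[
h=\E^{-\I kx}\phi,\qquad g=\E^{\I kx}\psi .
\]
If $q$ realizes data satisfying {\bf I} and {\bf II}, then $\phi$ and $\psi$ are locally $H^2$ on $\R\setminus\{0\}$ and
\begin{equation}\label{one}
W(\psi,\phi)=2\I k,\qquad \psi=\ol\phi+R\phi\quad(k\in\R).
\end{equation}
For the right end the last relation follows from (R2), its conjugate, and {\bf I~(c)}. By (R1), near any point of $\I\R_+$ the singular part of $\psi$ is
\begin{equation}\label{sing}
\I\int\frac{\phi(\I\kappa,x)}{k-\I\kappa}\,d\rho(\kappa),
\end{equation}
with the integral taken over a neighborhood of that point.

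\subsection{Estimates for the Jost solutions}

Fix smooth functions $\chi,\theta:\R\to[0,1]$. Let $\chi$ be even, with $\chi=0$ on $[-\frac12,\frac12]$ and $\chi=1$ outside $[-1,1]$, and put $\chi_\La(k)=\chi(k/\La)$. Let $\theta=0$ on $(-\infty,\frac18]$ and $\theta=1$ on $[\frac14,\infty)$. In the one-sided notation put $p(x)=\theta(x/X)q(x)$ for $X\ge1$. A tilde marks the objects belonging to the decaying potential $p$, so that $\tilde\phi=\phi$ for $x\ge X/4$. Let $\|\cdot\|_{\mathcal A}$ be the norm of the Wiener algebra $\mathcal A=\C+\widehat{L^1}$.

\begin{lemma}\label{jost}
Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $q\in\cL^n_0$ and $\|p\|_{L^1}\le\varepsilon_0\La$, where $\varepsilon_0>0$ is a small fixed constant;
\item $q\in\cP^n_\beta$, $\frac12<b<b'<\beta$, $\La\ge X^{-b}$, and $X$ is large.
\end{enumerate}
Then at $x=X/4$ we have
\begin{equation}\label{hbound}
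|h'/h|\le|k|/10,\quad\big|\log|h|\big|\le1+X\im k/10\qquad(\im k\ge0,\ |k|\ge\La/4).
\end{equation}
In case {\rm(i)}, $k^j\chi_\La\tilde R\in\widehat{L^1}$ for $0\le j\le n+1$, and
\begin{equation}\label{wiener}
\La\|\chi_\La\tilde R\|_{\mathcal A}+\sum_{j=1}^{n+1}\|k^j\chi_\La\tilde R\|_{\mathcal A}\le C\|p\|_{W^{n,1}}.
\end{equation}
In case {\rm(ii)}, $|\tilde R(k)|\le C_MX^2(X^{b'}|k|)^{-M}$ for real $|k|\ge\La/4$ and every $M$.
\end{lemma}

\begin{proof}
For $x\le X/8$ we have $\tilde h=t_1(k)+t_2(k)\E^{-2\I kx}$ and $\tilde R(k)=-t_2(-k)/t_1(k)$, with $|t_1|\ge1$ on $\R$.

(i) The estimate \eqref{hbound} follows by iterating
\[
\tilde h(x)=1+\frac1{2\I k}\int_0^\infty(\E^{2\I kt}-1)(p\tilde h)(x+t)\,dt .
\]
For real $k$ replace $1/(2\I k)$ by $\chi_{\La/2}/(2\I k)$, which has $\mathcal A$-norm $C/\La$. This does not change the solution on $\supp\chi_\La$. Iteration in $\mathcal A$ shows that $\tilde h-1$, $t_1-1$, and $t_2$ lie in $\widehat{L^1}$ with norms at most $C\|p\|_{L^1}/\La\le\frac12$. From
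\[
\tilde h^{(j+1)}(x)=-\chi_{\La/2}\int_0^\infty\E^{2\I kt}(p\tilde h)^{(j)}(x+t)\,dt
\]
we get inductively $\|\tilde h^{(j+1)}(x)\|_{\mathcal A}\le C\|p\|_{W^{n,1}}$ for $j\le n$. Since $\tilde h^{(j+1)}(0)=(-2\I k)^{j+1}t_2$, this proves \eqref{wiener}.

(ii) We use the WKB expansion to a large order $M$. Put
\[
p_1=p,\qquad p_{j+1}=-p_j'-\sum_{i=1}^{j-1}p_ip_{j-i},\qquad w=\sum_{j=1}^M\frac{p_j}{(2\I k)^j}.
\]
These functions vanish for $x\le X/8$, and $|p_j|\le C_jx^{-b'(j+1)}$. For $|k|\ge\La/4$, with $e=w'+2\I kw+w^2-p$, we obtain
\[
|w|+|k\,\partial_kw|\le Cx^{-2b'}/|k|,\qquad |e|\le C(x^{b'}|k|)^{-M}.
\]
For real $k$ we have $(\im w)'+2(k+\im w)\re w=\im e$, and hence $\re\int_x^yw=o(1)$ uniformly as $X\to\infty$. A point $k\in\C^+$ is joined to $\R$ by an arc of the circle of radius $|k|$ of length at most $\frac\pi2\im k$. Therefore
\[
\Big|\re\int_x^yw\Big|\le o(1)\big(1+\min(y-x,X)\im k\big),\qquad x\le y\le\infty .
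\]
So $f=\exp(\I kx-\int_x^\infty w)$ satisfies $|f(y)/f(x)|\le2$ for $y\ge x$. Writing $\tilde\phi=f\zeta$, we have $\zeta(+\infty)=1$ and
\[
\zeta'(x)=\int_x^\infty\big(f(y)/f(x)\big)^2e(y)\zeta(y)\,dy .
\]
Iteration gives $|\zeta-1|+X|\zeta'|\le CX^2(X^{b'}|k|)^{-M}$. This implies \eqref{hbound}. The bound for $\tilde R$ follows from $-2\I kt_2=f(0)\zeta'(0)$.
\end{proof}

\subsection{The truncated kernels and the threshold conditions}

In place of the Marchenko kernels we use
\[
F_\pm(x;\La)=\frac1{2\pi}\int_\R\chi_\La(k_\pm)R_\pm\E^{\pm\I k_\pm x}\,dk_\pm,\qquad\La>0,
\]
understood as Fourier transforms in $L^2$. We measure their tails by
\[
\Delta^l_\pm(X,\La)=\int_{\pm x>X}\Big(\La|F_\pm(x;\La)|+\sum_{j=1}^{l+1}|F^{(j)}_\pm(x;\La)|\Big)dx .
\]
For $\frac12<\beta\le1$ consider the following conditions.
\begin{itemize}
\item[\bf III.] $F_\pm(\cdot\,;\La)\in\cL^{n+1}_0(\R_\pm)$ for every $\La>0$.
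\item[${\bf IV}_\beta$.] For every $\nu>1/\beta-1$ there is a $C$ such that, for small $|k_\pm|$ and $\kappa>0$,
\[
|\im\la|\,\E^{-C|k_\pm|^{-\nu}}\le|W(\la)|\le\E^{C|k_\pm|^{-\nu}},\qquad
\rho_\pm\big((-\infty,c_\pm-\kappa^2]\big)\le\E^{C\kappa^{-\nu}} .
\]
\item[${\bf V}_\beta$.] $\Delta^n_\pm(X,X^{-b})=o(X^{-b})$ as $X\to\infty$, for every $b\in(\frac12,\beta)$.
\item[${\bf V}^\infty_\beta$.] $\Delta^l_\pm(X,X^{-b})$ is negligible for every $l\ge0$ and $b\in(\frac12,\beta)$.
\end{itemize}

\begin{theorem}[necessary conditions]\label{nec}
The scattering data of $q\in\cL^n_0$ satisfy {\bf I--III}. If $q\in\cL^n_{\beta-}$, they also satisfy ${\bf IV}_\beta$ and ${\bf V}_\beta$. If $q\in\cP^n_\beta$, they also satisfy ${\bf IV}_\beta$ and ${\bf V}^\infty_\beta$.
\end{theorem}

\begin{proof}
We use the one-sided notation and begin with the kernels. Suppose that \eqref{hbound} holds and $\La X\ge1$. The difference $D=R-\tilde R$ is the boundary value of $(\psi\phi-\tilde\psi\phi)/\phi^2$, taken at $x=X/4$. In the sector $0<\im k\le\re k$, $|k|\ge\La/4$, we have $\im(\phi'/\phi)\ge|k|/2$ and $\im(\psi'/\psi)<0$. Hence $|\psi\phi|=2|k|/|\phi'/\phi-\psi'/\psi|\le4$, and likewise $|\tilde\psi\phi|\le4$. So in this sector and its mirror image
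\[
|D(k)\E^{\I kx}|\le C\E^{-x\im k/4},\qquad x\ge X.
\]
Extend $\chi$ to a smooth bounded function on $\ol{\C^+}$ supported in $\{|z|\ge\frac14,\ \im z\le|\re z|\}$. We can arrange that $|\ol\partial\chi|\le C_M(\im z)^M$ for all $M$, and that $\ol\partial\chi=0$ for $|\re z|\ge2+2\im z$. By Stokes' formula,
\[
\int_\R\chi_\La D\E^{\I kx}dk=2\I\iint_{\C^+}(\ol\partial\chi_\La)D\E^{\I kx}\,d^2k
\]
as distributions on $x>X$. Consequently
\begin{equation}\label{Dterm}
\Big|\frac{d^j}{dx^j}\int_\R\chi_\La(R-\tilde R)\E^{\I kx}dk\Big|\le C_{j,M}\La^{j+1}(\La x)^{-M},\qquad x>X .
\end{equation}

In case (i) of Lemma~\ref{jost}, \eqref{wiener} and \eqref{Dterm} give $F(\cdot\,;\La)\in W^{n+1,1}(X,\infty)$. This case occurs for fixed $\La$ and large $X$, and also for $X=1$ and large $\La$. A translation of $q$ translates $F$, and kernels with different $\La$ differ by a smooth function. This proves {\bf III}.

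If $q\in\cL^n_{\beta-}$ and $\La=X^{-b}$, then $\|p\|_{W^{n,1}}=o(\La)$, which gives ${\bf V}_\beta$. If $q\in\cP^n_\beta$, keep $\La=X^{-b}$ and apply case (ii) and \eqref{Dterm} with any $Y\ge X$ in place of $X$. This gives $F^{(j)}(x;\La)=O(Y^{-M})$ on $(Y,2Y)$ for all $j$ and $M$, and hence ${\bf V}^\infty_\beta$.

We turn to ${\bf IV}_\beta$. Let $\nu=1/b-1$ with $\frac12<b<\beta$. For small $k$ define $X$ by $|k|=X^{-b}$, so that $X|k|=|k|^{-\nu}$. Put $\omega=(1+x)^{-b}$ and $y=\omega|\phi|^2+|\phi'|^2/\omega$. Then
\[
|(\log y)'|\le|\omega'|/\omega+\omega+|q-k^2|/\omega .
\]
For both classes the integral of the right-hand side over $(0,X/4)$ is $O(X^{1-b})$. Together with \eqref{hbound}, this shows that $\vec\phi_\pm=(\phi_\pm,\phi'_\pm)^{\top}|_{x=0}$ satisfies
\[
\big|\log|\vec\phi_\pm|\big|\le C|k_\pm|^{-\nu}\quad\text{near }c_\pm .
\]
The other vector $\vec\phi_\mp$ is continuous and nonzero there. The upper bound for $W$ follows. The entries of the Weyl matrix are $O(1/|\im\la|)$ on bounded sets, so $|\vec\phi_+||\vec\phi_-|\le C|W|/|\im\la|$. This gives the lower bound. Finally, $|\vec\phi_\pm|^2d\rho_\pm$ is the trace of the spectral matrix on $(-\infty,c_\pm)$ and thus has finite mass. This gives the bound for $\rho_\pm$.
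\end{proof}

\section{The inverse scattering problem}

\begin{theorem}[characterization of the scattering data]\label{main}
Let $c_-<c_+$, $n\ge0$, and $\frac12<\beta\le1$. Let $\cS$ be a set of the form \eqref{data}.
\begin{enumerate}[\rm(a)]
\item $\cS$ is the set of scattering data of a potential in $\cL^n_{1-}$ if and only if it satisfies {\bf I--III}, ${\bf IV}_1$, and ${\bf V}_1$.
\item $\cS$ is the set of scattering data of a potential in $\cP^n_\beta$ if and only if it satisfies {\bf I--III}, ${\bf IV}_\beta$, and ${\bf V}^\infty_\beta$.
\end{enumerate}
In both cases no other potential in $\cL^0_0$ has the same data.
\end{theorem}

Necessity is contained in Theorem~\ref{nec}. We now construct the potential and then prove its decay.

\subsection{A model problem}

We need the Marchenko construction for kernels without a first moment.

\begin{lemma}\label{model}
Let $r(k)=\ol{r(-k)}$, $|r|\le1$, and $kr\in L^\infty(\R)$. Let $\rho^0\ge0$ be a finite measure with compact support in $(0,\infty)$. Suppose that
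\[
F^0(x)=\frac1{2\pi}\int_\R r\E^{\I kx}dk+\int\E^{-\kappa x}d\rho^0(\kappa)
\]
belongs to $\cL^{n+1}_0(\R_+)$. Then there are a real $q^0\in W^{n,1}_{\rm loc}(\R)$ and solutions $\phi^0=\E^{\I kx}h^0$, $\psi^0=\E^{-\I kx}g^0$ of $-f''+q^0f=k^2f$ which satisfy \eqref{one} with $R=r$. With
\[
S(k,x)=\I\int\frac{\E^{-2\kappa x}h^0(\I\kappa,x)}{k-\I\kappa}\,d\rho^0(\kappa),
\]
the functions $h^0-1$ and $g^0-1-S$ lie in $H^2(\C^+)$, are bounded together with their $x$-derivatives, and tend to zero at infinity, locally uniformly in $x$.

If moreover $X>0$ and
\[
\La\|F^0\|_{L^1(X,\infty)}+\sum_{j=1}^{l+1}\|(F^0)^{(j)}\|_{L^1(X,\infty)}\le\delta\le\La/2\le1,
\]
then for $x\ge X$ and $j\le l$
\begin{equation}\label{mod}
\La|h^0-1|+|(h^0)'|\le C\delta,\qquad|(q^0)^{(j)}(x)|\le C_l\big(|(F^0)^{(j+1)}(2x)|+\delta^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\mathcal F_x$ with kernel $F^0(2x+s+t)$ is compact on $L^1(\R_+)$. A real solution of $f+\mathcal F_xf=0$ is bounded, hence in $L^2$, and
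\[
0=\langle f+\mathcal F_xf,f\rangle\ge\frac1{2\pi}\int_\R(1-|r|)|\hat f|^2dk .
\]
So the Hardy function $\hat f$ vanishes for large real $k$, and $f=0$. Thus
\begin{equation}\label{ME}
B(x,t)+F^0(2x+t)+\int_0^\infty B(x,s)F^0(2x+s+t)\,ds=0,\qquad t\ge0,
\end{equation}
has a unique solution, which is a $C^{n+1}$ function of $x$ with values in $L^1(\R_+)$. Put $h^0=1+\int_0^\infty B(x,t)\E^{\I kt}dt$ and $q^0=-2\frac d{dx}B(x,0)$.

Under the smallness assumption, \eqref{ME} and its derivatives give $\La\|B\|_1+\|B\|_\infty\le C\delta$ and $\|\partial^i_xB\|_1\le C\delta$ for $1\le i\le l+1$. Differentiate \eqref{ME} $j+1$ times at $t=0$. Estimate the integral containing the undifferentiated $B$ by $\|B\|_\infty\|(F^0)^{(j+1)}\|_1$, and the others by $\|\partial_x^iB\|_1\|(F^0)^{(j+1-i)}\|_\infty$. This proves \eqref{mod}.

Without smallness the same computation shows that $q^0\in W^{n,1}_{\rm loc}$. It also shows that, on compact $x$-intervals, $h^0$, $(h^0)'$, and $q^0\in L^1$ depend continuously on $F^0\in W^{1,1}$. The differential equation for $\phi^0$ is classical for smooth compactly supported $F^0$ \cite[Sect.~3.3]{M}, and follows in general by approximation.

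For real $k$ put $g^0=\ol{h^0}+r\E^{2\I kx}h^0$. Equation \eqref{ME} says precisely that $g^0-1-S\in H^2$. The stated bounds hold on $\R$ and extend to $\C^+$ by the Poisson formula. Letting $x\to+\infty$ gives $W(\psi^0,\phi^0)=2\I k$ on $\R$. This identity and the equation for $\psi^0$ extend by uniqueness of boundary values.
\end{proof}

We shall compare two equations as follows. Let $\Phi$ and $\Phi^0$ be fundamental matrices of determinant one for
\[
\Phi'=U\Phi,\qquad U=\begin{pmatrix}0&1\\q-\la&0\end{pmatrix},
\]
and for the corresponding system $U^0$ with potential $q^0$. Then $P=\Phi(\Phi^0)^{-1}$ satisfies
\begin{equation}\label{Pode}
P'=UP-PU^0,\qquad\det P=1 .
\end{equation}
Suppose $P$ is holomorphic at $\la=\infty$, with $P_{11}=1+a_1/\la+\cdots$ and $P_{12}=a_2/\la+\cdots$. Write $P_{22}=1+a_3/\la+\cdots$. Comparing coefficients in \eqref{Pode} gives $P_{21}(\infty)=-a_2$, $a_1+a_3+a_2^2=0$, $a_2'=a_3-a_1$, and $-a_2'=q-q^0+a_3-a_1$. Hence
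\begin{equation}\label{trace}
q=q^0+4a_1+2a_2^2 .
\end{equation}

\subsection{Reconstruction of the potential}

The next theorem uses no growth condition at the thresholds. In particular, it recovers every $q\in\cL^0_0$ from its data.

\begin{theorem}\label{exist}
A set $\cS$ satisfying {\bf I--III} is realized by exactly one potential $q$, and $q\in W^{n,1}_{\rm loc}(\R)$.
\end{theorem}

\begin{proof}
For a realizing potential let $\Phi$ be the matrix with rows $(\phi_-,\phi_+/W)$ and $(\phi_-',\phi_+'/W)$. It has determinant one, and each row $(y_1,y_2)$ satisfies
\begin{equation}\label{row}
2\I k_-y_2=\ol{y_1}+R_-y_1
\end{equation}
on $(c_-,\infty)$. This relation and its conjugate determine the jump matrix $\Phi^{-1}\ol\Phi$ in terms of the data. If $\Phi_*$ belongs to a second realizing potential, then $\Phi\Phi_*^{-1}$ is locally $H^1$ and has no jump on $(c_-,\infty)$. By (R1) it is holomorphic across $(-\infty,c_+)$. So it is entire, and by (R3) its first row is $(1,0)$. This proves uniqueness.

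For existence choose $\La$ and $c_*,c$ with $c_-+\La^2<c_*<c<c_+$. Apply Lemma~\ref{model} with $r=\chi_\La R_-$ and $\rho^0=0$, replace $x$ by $-x$, and add $c_-$ to the potential. With the resulting $q^0,\phi^0,\psi^0$ and with $\cC=\cC^c_+$, put
\[
\Phi^0=\begin{pmatrix}\phi^0&\psi^0/(2\I k_-)\\(\phi^0)'&(\psi^0)'/(2\I k_-)\end{pmatrix},\qquad
\Phi^1=\begin{pmatrix}-W\cC&1/W\\-W&0\end{pmatrix}.
\]
Both matrices are symmetric functions of $\la$ with determinant one. The rows of $\Phi^0$ satisfy \eqref{row} on $(c_-+\La^2,\infty)$. By \eqref{band}, those of $\Phi^1$ satisfy it on $(c_-,c)$. Let $\Gamma$ be a circle with real center which passes through $c_*$ and encloses $c_-$ and all $\la_j$. Then $J=\Phi^1(\Phi^0)^{-1}$ is holomorphic near $\Gamma$.

Fix $x$. Consider symmetric rows $\pi^0$ and $\pi^1$, holomorphic outside $\Gamma$ (including $\infty$) and inside $\Gamma$ respectively, with $\pi^0=\pi^1J$ on $\Gamma$. Then $\pi^0\Phi^0$ and $\pi^1\Phi^1$ define a single row $(y_1,y_2)$ holomorphic in $\C^+$. We claim that
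\begin{equation}\label{herg}
\im(-y_1y_2)\ge0\quad\text{in }\C^+ .
\end{equation}
Inside $\Gamma$ we have $-y_1y_2=\pi^1_1(\pi^1_1\cC+\pi^1_2)$. Locally this is the Cauchy transform of the positive measure $(\pi_1^1)^2d\rho_+$ plus a symmetric holomorphic function. Near the rest of the real axis $y_1y_2$ is locally bounded. It is real to the left of $\Gamma$, and on $[c_*,\infty)$ relation \eqref{row} gives
\[
\im(-y_1y_2)=\frac{|y_1|^2+\re(R_-y_1^2)}{2k_-}\ge0 .
\]
Since $y_1y_2=O(|\la|^{1/2})$, the Phragm\'en--Lindel\"of principle proves \eqref{herg}.

If $\pi^0(\infty)=0$, then $y_1y_2=O(|\la|^{-3/2})$, so this Herglotz function is zero. Thus $y_1$ or $y_2$ vanishes identically. By \eqref{row} and $|R_-|<1$ on $(c_+,\infty)$, both do.

Birkhoff's factorization theorem \cite{CG} gives $P^1J=\diag(z^{j},z^{-j})P$ with an integer $j\ge0$. Here $z$ is $\la$ minus the center of $\Gamma$, and $P^1$, $P$ are holomorphic and invertible inside and outside $\Gamma$. If $j>0$, the second row gives a nonzero pair with $\pi^0(\infty)=0$. Since $J$ is symmetric, every pair is a complex combination of symmetric ones, so this is impossible. Hence $j=0$. Normalized by $P(\infty)=I$, the factors are unique, symmetric, and of determinant one. Canonical factors depend analytically on $J$ in the Wiener algebra of $\Gamma$. So, like $J$, they are of class $W^{n+1,1}_{\rm loc}$ in $x$.

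Put $\Phi=P\Phi^0$ outside $\Gamma$ and $\Phi=P^1\Phi^1$ inside. The matrix $\Phi'\Phi^{-1}$ equals $(P'+PU^0)P^{-1}$ outside and $(P^1)'(P^1)^{-1}$ inside. It is therefore entire, and expansion at infinity gives
\[
\Phi'\Phi^{-1}=\begin{pmatrix}-a_2&1\\q^0+2a_1-\la&a_2\end{pmatrix},
\]
with $a_1,a_2$ as in \eqref{trace}. Subtract $a_2$ times the first row from the second row of $P$, $P^1$, and $\Phi$. Then $\Phi'=U\Phi$ with a real potential $q$, and $q\in W^{n,1}_{\rm loc}$ by \eqref{trace}. Define $(\phi_-,\phi_+/W)$ as the first row of $\Phi$.

Properties (R2) and (R3) hold by construction. Inside $\Gamma$,
\[
\phi_+=P^1_{11},\qquad\phi_-=-W(P^1_{11}\cC+P^1_{12}).
\]
Together with \eqref{band} on $[c_*,c_+)$, this shows that $\phi_\pm$ is holomorphic across $(-\infty,c_\pm)$ and gives (R1) for $\rho_+$. It also gives $\phi_-(\la_j)=\gamma_j^+\frac{dW}{d\la}(\la_j)\phi_+(\la_j)$, which by {\bf II} is (R1) for $\rho_-$.

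Finally apply \eqref{herg} to a nontrivial real combination of the rows of $\Phi$. By (R3), the function $-y_1y_2$ is not constant, so it has no zeros in $\C^+$. Thus $\phi_\pm'/\phi_\pm$ is finite and never real in $\C^+$. Now (R3) determines the sign of its imaginary part, which gives (R4).
\end{proof}

\subsection{Decay of the potential}

Assume {\bf I--III}, ${\bf IV}_\beta$, and ${\bf V}_\beta$; note that ${\bf V}^\infty_\beta$ implies ${\bf V}_\beta$. Let $q$ be given by Theorem~\ref{exist}, and use the one-sided notation. Fix $b\in(\frac12,\beta)$ and $\nu$ with $1/\beta-1<\nu<1/b-1$. In particular $\nu<1$. For large $X$ put
\[
\La=X^{-b},\qquad N=X\La,\qquad A=N\La,\qquad E=\La^{-\nu}+\log X .
\]
Then $A\to0$ and $E=o(N)$. Let $\|\cdot\|$ denote the norm of $L^2([X,2X],dx/X)$. Constants do not depend on $X$.

Near $c_+$, property (R2) shows that $\phi_-$ and $\phi_+/W$ are $O(1/|\im\la|)$. Near $c_-$, property (R1) shows the same for $\phi_+$ and $\phi_-/W$. So ${\bf IV}_\beta$ gives, at either end,
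\begin{equation}\label{crude0}
|\phi|+|\phi'|+|\psi|+|\psi'|\le\E^{C|k|^{-\nu}}|\im\la|^{-2}\qquad(x=0,\ k\to0).
\end{equation}
Since $A/\kappa+X\kappa=N(\La/\kappa+\kappa/\La)$, summation over dyadic ranges of $\kappa$ gives
\begin{equation}\label{rhosmall}
\int\kappa^{-1}\E^{-A/\kappa-X\kappa}d\rho(\kappa)\le\E^{-N}.
\end{equation}

\begin{lemma}\label{lemg}
For $0<\im k\le1$,
\[
\|g(k,\cdot)\|\le C\E^{A\im k/|k|^2}\big(1+(X\im k)^{-1/2}+(X|\re k|)^{-1}\big).
\]
\end{lemma}

\begin{proof}
Let $x\in[X,2X]$, and let $f$ be real and supported in $[X,x]$ with $\int f^2=1$. Put $f_\phi=\int f\phi$ and $f_\psi=\int f\psi$. Let $G$ be the integral operator with kernel $-\psi(\min(s,t))\phi(\max(s,t))/(2\I k)$. Green's formula and (R4) give
\[
\im\int fGf\ge\im\la\int_X^x|Gf|^2,\qquad\im\la>0 .
\]
So $\int fGf$ is a Herglotz function bounded by $1/\im\la$, and its measure has mass at most one. For $k>0$, by \eqref{one}, its imaginary part is $(|f_\phi|^2+\re(Rf_\phi^2))/(2k)\ge|f_\psi|^2/(4k)$. Using (R1) for the negative axis, we obtain
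\begin{equation}\label{bessel}
\frac1{2\pi}\int_0^\infty|f_\psi|^2dk+\int f_\phi(\I\kappa)^2d\rho(\kappa)\le1 .
\end{equation}
By \eqref{sing}, the function
\[
V(k)=\E^{-\I A/k+\I kx}f_\psi(k)-\I\int\frac{\E^{-A/\kappa-\kappa x}f_\phi(\I\kappa)}{k-\I\kappa}\,d\rho(\kappa)
\]
is holomorphic in $\C^+$. By \eqref{rhosmall} and \eqref{bessel}, the last term is $O(\E^{-N/2}/|\re k|)$, and $\|V\|_{L^2(\R)}\le C$. Moreover, $V$ is bounded at infinity and locally $H^2$ on $\R\setminus\{0\}$.

Apply the Poisson--Jensen inequality in $\C^+\cap\{|k|>\varepsilon\}$, with $X$ fixed. By \eqref{crude0}, $\int_0^\pi\log^+|V(\varepsilon\E^{\I t})|\,dt=O(\varepsilon^{-\nu})$. The semicircle thus contributes $O(\varepsilon^{1-\nu})$, which tends to zero. Hence $V\in H^2(\C^+)$ and $|V(k)|\le C(\im k)^{-1/2}$. Taking the supremum over $f$ gives
\[
\|\psi\|_{L^2(X,x)}\le C\E^{x\im k+A\im k/|k|^2}\big((\im k)^{-1/2}+\E^{-N/2}/|\re k|\big).
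\]
It remains to sum over at most $1+X\im k$ intervals of length at most $1/\im k$ which cover $[X,2X]$.
\end{proof}

Now apply Lemma~\ref{model} with $r=\chi_\La R$ and $\rho^0=\rho|_{[\La,\infty)}$. The mass of $\rho^0$ is at most $\E^{CE}$. So \eqref{mod} holds with $l=n$ and
\[
\delta=\Delta^l(X,\La)+\E^{-N/2},\qquad\eta:=\delta/\La\to0 .
\]
Let $\Phi$ have rows $(\psi/(2\I k),\phi)$ and $(\psi'/(2\I k),\phi')$, and define $\Phi^0$ likewise. They have the same jumps and singular parts for $|\la|>\La^2$. So $P=\Phi(\Phi^0)^{-1}$ is holomorphic there. By (R3) it is holomorphic at infinity, and \eqref{trace} applies. Put
\[
u(k,x)=P_{11}+\I kP_{12}=1+\frac{\I a_2}k+\frac{a_1}{k^2}+\cdots,\qquad u^*=|u(k,x)|+|u(-k,x)| .
\]
The function $u$ is holomorphic in the whole region $|k|>\La$.

Let $d(k)$ be the distance from $k$ to $\I\supp\rho^0$, and put $\sigma(k)=1+1/(Xd(k))$. We claim that for $x\in[X,2X]$, $k\in\C^+$, and $|k|>\La$,
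\begin{equation}\label{comp}
\begin{gathered}
u^*\le C\sigma(|h|+|g|),\qquad|h-u(k)|\le C\eta u^*,\\
|g-u(-k)|\le C\big(\eta\sigma+\E^{-X\im k}\big)u^* .
\end{gathered}
\end{equation}
Indeed, put $r_2=\int_X^\infty F(t;\La)\E^{-\I kt}dt$ and $r_1=r-r_2$. On $\R$ we have $|r_2|\le\eta$ and $|kr_2|\le2\delta$, and $r_1\E^{\I kX}\in H^2$ is bounded by $2$. Also $|S|+|S'|\le C\E^{-N}/d(k)$. The function $g^0-1-S-r_1\E^{2\I kx}h^0\in H^2$ is therefore $O(\eta)$ with $x$-derivative $O(\delta)$, first on $\R$ and then in $\C^+$. Hence
\begin{align*}
\E^{-\I kx}\big(\phi^0,(\phi^0)'/(\I k)\big)&=(1,1)+O(\eta),\\
\E^{\I kx}\big(\psi^0,(\psi^0)'/(\I k)\big)&=(1,-1)+O(\eta\sigma+\E^{-X\im k}).
\end{align*}
Inserting this into $P=\Phi(\Phi^0)^{-1}$ and $\Phi=P\Phi^0$ proves \eqref{comp}.

The next lemma is the main estimate. It removes the exponentially large factor allowed by ${\bf IV}_\beta$.

\begin{lemma}\label{key}
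For $|k|\ge50\La$ we have $\|u(k,\cdot)\|\le C\exp(CA|\im k|/|k|^2)$.
\end{lemma}

\begin{proof}
The function $\log\|u\|$ is subharmonic in $|k|>\La$ and bounded at infinity. By (R4), $\int_0^\infty|\phi|^2\le|\phi\phi'|(0)/|\im\la|$. Combining this with \eqref{crude0}, Lemma~\ref{lemg}, and the first estimate in \eqref{comp}, we find
\[
\log\|u\|\le2X|\im k|+CE+C\log(1/|\im\la|),\qquad\La<|k|\le30\La .
\]
Averaging over discs of radius $1/X$ removes the last term:
\begin{equation}\label{crude}
\log\|u\|\le2X|\im k|+CE,\qquad2\La\le|k|\le25\La .
\end{equation}

Let $\tau=M/X$, where the constant $M$ will be chosen below. Let $\omega$ be the bounded harmonic function in $\im k>-\tau$ with boundary values $1-\chi(\re k/(24\La))$. Then $|\nabla\omega|\le C/\La$, and $\omega$ is bounded below by a positive constant on $|k|=2\La$. Put
\[
v(k)=C_1E\,\omega(k)+16A\frac{\im k+\tau}{|k+\I\tau|^2},\qquad\Omega=\{\im k>-\tau,\ |k|>2\La\}.
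\]
For large $C_1$, \eqref{crude} gives $\|u\|\le\E^v$ on the part of $\partial\Omega$ where $|\re k|\le12\La$. Let $K$ be the maximum of $1$ and the supremum of $\|u\|\E^{-v}$ over the rest of $\partial\Omega$. Then $K<\infty$, and $\|u\|\le K\E^v$ in $\Omega$.

Let $\im k=\tau$ and $|\re k|\ge12\La$. For large $X$,
\[
v(k)-v(-k)\le CE\tau/\La+32M/144\le M/4 .
\]
By Lemma~\ref{lemg} and the last estimate in \eqref{comp},
\[
\|u(-k)\|\le C\E^M+C_2(\eta+\E^{-M})\big(\|u(k)\|+\|u(-k)\|\big),
\]
where $C_2$ does not depend on $M$. Choose $M$ so that $C_2(\eta+\E^{-M})(\E^{M/4}+1)\le\frac12$ for all large $X$. Then $K\le C\E^M+K/2$, so $K$ is bounded independently of $X$.

For real $|k|\ge25\La$ we have $v\le C$, and therefore $\|u\|\le C$. On $|k|=25\La$ we have $\log\|u\|\le CN$ by \eqref{crude}. In either half-plane with this disc removed, the harmonic measure of the semicircle is at most $C\La|\im k|/|k|^2$ for $|k|\ge50\La$. The two-constants theorem completes the proof.
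\end{proof}

Cauchy's estimates on $|k|=A$ give $\|a_2\|\le CA$ and $\|a_1\|\le CA^2$. By \eqref{mod} and \eqref{trace},
\begin{equation}\label{L1}
\int_X^{2X}(|q|+|q^0|)\,dx\le CXA^2=CN^4/X=CX^{3-4b}.
\end{equation}

\begin{lemma}\label{point}
For $x\in[X,2X]$,
\begin{equation}\label{upoint}
u^*\le CN^5\exp(CA|\im k|/|k|^2),\qquad|k|\ge50\La .
\end{equation}
Suppose that $\Delta^l(X,\La)=o(\La)$, and put $\hat P=\diag(A,1)\,P\diag(A,1)^{-1}$. Then for $j\le l$ and $|k|=A$,
\begin{equation}\label{deriv}
\hat P^{(j)}=O(N^{C_j}),\qquad(q-q^0)^{(j)}=O(A^2N^{C_j}),
\end{equation}
where the exponent $C_j$ depends only on $j$.
\end{lemma}

\begin{proof}
Let $\ell=\varepsilon X/N^4$ with a small constant $\varepsilon$, and let $50\La\le|k|\le A$. By \eqref{L1}, on subintervals of $[X,2X]$ of length $\ell$ the solutions of both Schr\"odinger equations are small perturbations of linear functions. In particular, $|f|+\ell|f'|$ is bounded by a constant times the quadratic mean of $f$. Let $\mathcal T$ be the fundamental matrix for $q^0$ with $\mathcal T(x)=I$. The entries of the first row of $P\mathcal T$ solve the equation with potential $q$. Hence at the point $x$
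\[
|P_{11}|+\ell^{-1}|P_{12}|+\ell|P_{21}|+|P_{22}|\le C(X/\ell)^{1/2}\big(\|P_{11}\|+\ell^{-1}\|P_{12}\|\big)\le CN^5\|u^*\| .
\]
With Lemma~\ref{key} this gives \eqref{deriv} for $j=0$ and \eqref{upoint} for $|k|\le A$. For $|k|>A$ use the maximum principle.

For the derivatives, the coefficients of the system \eqref{Pode}, rewritten for $\hat P$, are $A$, $(q-\la)/A$, and $(q^0-\la)/A$. By \eqref{mod}, $|(q^0)^{(j)}|\le C\delta\le CA$ for $j<l$. By \eqref{trace}, $(q-q^0)/A^2$ is a quadratic polynomial in two Fourier coefficients of $\hat P$ on the circle. So \eqref{deriv} follows by induction on $j$.
\end{proof}

The powers of $N$ in \eqref{deriv} are harmless when $b$ can be taken close to one. For $\beta<1$ they must be removed, and we do this using the positivity of the spectral measure.

\begin{lemma}\label{symbol}
If ${\bf V}^\infty_\beta$ holds, then $q\in\cP^n_\beta$.
\end{lemma}

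\begin{proof}
Now $\eta$ and all derivatives of $q^0$ on $[X,2X]$ are negligible, and \eqref{deriv} holds for all $j$. Fix $x\in[X,2X]$ and a small $\varepsilon>0$. Put
\[
\La_1=X^\varepsilon\La,\quad\La_2=X^{2\varepsilon}\La,\quad\tau=X^{\varepsilon-1},\quad
Q(k)=u(k)u(-k)=1+\sum_{j\ge1}Q_jk^{-2j}.
\]
We first show that
\begin{equation}\label{Qj}
|Q_j|\le C_j\La_2^{2j}.
\end{equation}

By (R4), $\I hg/(2k)$ is a Herglotz function of $\la$. Its measure $\mu$ is supported on a half-line, and the function tends to zero as $\la\to-\infty$. So it equals $\int(t-\la)^{-1}d\mu(t)$. On the negative axis $d\mu=\phi^2d\rho$. By \eqref{comp} and \eqref{upoint}, the mass of $(-\infty,-\La_1^2/4]$ is negligible. Let $\mu_1$ be the remaining part of $\mu$, and put
\[
H(k)=-2\I k\int\frac{d\mu_1(t)}{t-k^2}\quad(k\in\C^+),\qquad\Theta=H(\I\La_1)\ge0 .
\]
Comparing the integrands, we find
\begin{equation}\label{harn}
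|H(k)|\le C\Theta\La_1/\im k\quad(\La_1\le|k|\le3\La_1),\qquad\Theta\le CX^\varepsilon H(\I\La_2).
\end{equation}

Fix $K_0>2$ beyond the support of $\rho$. Define an even, piecewise holomorphic function $\mathcal H$ on $|k|\ge\La_1$ as follows. Put $\mathcal H(k)=H(\pm k)$ if $\pm\im k>\tau$ and $|k|<K_0$, and $\mathcal H=Q$ elsewhere. Where $\mathcal H=Q$, we have $u^*\le CN^5$ by \eqref{upoint}. On the curves of discontinuity $H-hg$ is negligible, and so is $hg-Q$ by \eqref{comp}. Thus the jumps of $\mathcal H$ are negligible. Up to negligible errors, Cauchy's formula gives
\begin{equation}\label{cauchy}
Q_j=\frac1{2\pi\I}\oint k^{2j-1}\mathcal H\,dk,\qquad
H(\I\La_2)=1-\frac1{2\pi\I}\oint\frac{k\,\mathcal H\,dk}{\La_2^2+k^2},
\end{equation}
where the integrals run over $|k|=2\La_1$.

On the part of this circle with $|\im k|>\tau$ we use \eqref{harn}. For the remaining two arcs consider the rectangles $\frac32\La_1\le|\re k|\le\frac52\La_1$, $|\im k|\le\tau$. On their long sides $|Q|\le C\Theta\La_1/\tau+1$. On their short sides $|Q|\le CN^{10}$, and these sides have negligible harmonic measure as seen from the arcs, because $\La_1/\tau=N$. So $|Q|\le C\Theta\La_1/\tau+2$ on the arcs. Altogether the mean of $|\mathcal H|$ over the circle is at most $C(1+\Theta\log X)$. Now \eqref{harn} and \eqref{cauchy} yield
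\[
\Theta\le CX^\varepsilon\big(1+X^{-2\varepsilon}\Theta\log X\big).
\]
Hence $\Theta\le CX^\varepsilon$, and \eqref{Qj} follows from \eqref{cauchy}.

It remains to express $Q_j$ through $q$. The matrix $Z=P\diag(1,\la)P^\top$ has $Z_{11}=Q$ and $\det Z=\la$. By \eqref{Pode},
\[
Z'=UZ+ZU^\top-q^0P\begin{pmatrix}0&1\\1&0\end{pmatrix}P^\top .
\]
On $|k|=A$ the last term is negligible with all its derivatives, by \eqref{deriv}. Eliminating $Z_{12}$ and $Z_{22}$, we obtain, up to errors of the same kind,
\[
2QQ''-(Q')^2-4(q-\la)Q^2=4\la .
\]
This is the Gelfand--Dickey equation \cite{GD}. Comparing Laurent coefficients gives recursively, up to negligible errors,
\[
Q_j=\tfrac12\big(-\tfrac14\big)^{j-1}q^{(2j-2)}+\Pi_j\big(q,\dots,q^{(2j-4)}\big).
\]
Here $\Pi_1=0$, and the polynomial $\Pi_j$ is homogeneous of weight $2j$ when $q^{(i)}$ is given weight $i+2$. Induction now shows that $|q^{(i)}|\le C_i\La_2^{i+2}$ on $[X,2X]$. For even $i$ use \eqref{Qj}. For odd $i$ interpolate between the adjacent even orders on intervals of length $1/\La_2$. Since $\La_2=X^{-(b-2\varepsilon)}$, and $b-2\varepsilon$ can be taken arbitrarily close to $\beta$, the lemma follows.
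\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Theorem~\ref{nec}, and uniqueness follows from Lemma~\ref{lemdir} and Theorem~\ref{exist}. For sufficiency let $q$ be the potential realizing $\cS$. In case (a), \eqref{mod} and \eqref{deriv} give at either end
\[
\int_X^{2X}|q^{(j)}|\,dx=O\big(X^{-1+(C_j+4)(1-b)}\big),\qquad j\le n,
\]
for every $b\in(\frac12,1)$. Summing over dyadic $X$, we get $q\in\cL^n_{1-}$. In case (b), $q\in\cP^n_\beta$ by Lemma~\ref{symbol}.

It remains to check that $\cS$ is the set of scattering data of $q$. For this we only use $q\in\cL^0_0$ and the estimates above. Fix $k$ with $\im\la>0$. By (R4), $\phi\in L^2(\R_+)$, so $\phi$ is a multiple of the Jost solution. By Lemma~\ref{key} and the Schwarz lemma, $\|u(k)-1\|\le CA/|k|\to0$ as $X\to\infty$. Hence $\|h-1\|\to0$ by \eqref{comp}, and the multiple is one. Thus $\phi_\pm$ are the Jost solutions of $q$. Their Wronskian determines $T_\pm$, relation \eqref{one} determines $R_\pm$, and (R1) determines $\rho_\pm$, that is, $\la_j$, $\gamma_j^\pm$, and $\gamma_0$.
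\end{proof}

\section{Further consequences}\label{secadd}

The validity of our conditions does not depend on the value of $\gamma_0$. So Theorem~\ref{main} describes completely, for our classes, the ambiguity first observed in \cite{ADM}.

\begin{corollary}
Let $q\in\cL^n_{1-}$ or $q\in\cP^n_\beta$. The potentials in $\cL^0_0$ with the same $R_\pm$, $T_\pm$, $\la_j$, and $\gamma_j^\pm$ form a family parametrized by $\gamma_0\in[0,\infty)$. All of them lie in the same class as $q$.
\end{corollary}

The threshold conditions of \cite{EGLT} cannot be kept for any $m<1$. For example, if $q=c_++2/x^2$ for $x>1$, then $\phi_+=\E^{\I k_+x}(1+\I/(k_+x))$ there. So $W$ is unbounded at $c_+$, and the transformation kernel $K_+(x,y)=1/x$ is not integrable in $y$. The restriction $\beta>\frac12$ is also necessary: the Coulomb tail $1/|x|$ satisfies the symbol estimates with $\beta=\frac12$ and has no Jost solutions.

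For a single moment $m<1$ our arguments give the following.

\begin{corollary}
\begin{enumerate}[\rm(i)]
\item If $\frac12<m<1$, the data of every $q\in\cL^n_m$ satisfy {\bf I--III}, ${\bf IV}_m$, and ${\bf V}_m$.
\item If $0\le m<1$ and $\cS$ satisfies {\bf I--III}, ${\bf IV}_\beta$, and ${\bf V}_\beta$ with some $\beta>(m+3)/4$, then $\cS$ is the set of scattering data of a unique $q\in\cL^0_m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is contained in Theorem~\ref{nec}. Part (ii) follows from \eqref{L1} and the last paragraph of the proof of Theorem~\ref{main}.
\end{proof}

The conditions in (i) are not sufficient for $\cL^n_m$. A smooth potential with tails $|x|^{-2m}$ belongs to $\cP^n_m$, so its data satisfy them, but its moment of order $2m-1<m$ is infinite. A characterization of the data of $\cL^n_m$ for one fixed $m<1$ therefore needs a further condition, which we have not found.

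\end{document}
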